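# Local graph properties can be maximally hard to test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Köhler and Peng constructed a GSF-local property of bounded-degree graphs that cannot be tested with a constant number of queries. Goldreich showed that its query complexity lies between Ω(log log n) and O(log n). We construct a property of graphs of maximum degree 3, defined by one finite set of forbidden marked graphs, that requires Ω(n) queries for every sufficiently large n. Both the query bound and the degree are optimal. We also prove a query hierarchy theorem for GSF-local properties, and we show that a GSF-local property can be testable with constantly many queries without having a proximity-oblivious tester.

## 1. Introduction

### 1.1 Definitions

Fix a degree bound $d\ge3$. Implied constants may depend on $d$. A tester is given $n$ and may ask for the $i$-th neighbour of any vertex of an $n$-vertex graph $G$ of maximum degree at most $d$. The graph is *$\varepsilon$-far* from a property $\mathcal P$ if more than $\varepsilon dn$ edges must be changed to obtain a member of $\mathcal P$. The tester must accept members and reject $\varepsilon$-far graphs, each with probability at least $2/3$.

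Let $Q_{\mathcal P}(n,\varepsilon)$ be the least query complexity of such a tester. Adaptivity, two-sided error and non-uniformity are all allowed. The property is *testable* if $Q_{\mathcal P}(n,\varepsilon)$ is bounded in $n$ for every $\varepsilon>0$. A graph is *subcubic* if its maximum degree is at most 3.

The following notions are due to Goldreich and Ron [GR11]. In a *marked graph* $F$, each vertex is full, semifull or partial. An *embedding* of $F$ in $G$ is an injection $f:V(F)\to V(G)$ such that

- $N_G(f(v))=f(N_F(v))$ for full $v$;
- $N_G(f(v))\cap f(V(F))=f(N_F(v))$ for semifull $v$;
- $N_G(f(v))\supseteq f(N_F(v))$ for partial $v$.

A graph is *$\mathcal F$-free* if no member of $\mathcal F$ embeds in it. A property is *GSF-local* if its $n$-vertex members are the $\mathcal F_n$-free graphs, for sets $\mathcal F_n$ of marked graphs of size bounded independently of $n$.

A set $W\subseteq V(G)$ *covers* $\mathcal F_n$ if it meets the image of every embedding of a member of $\mathcal F_n$. The sequence $(\mathcal F_n)$ is *non-propagating* if there is a nondecreasing function $\tau$, with $\tau(x)\to0$ as $x\to 0$, such that every $n$-vertex graph with a cover $W$ is $\tau(|W|/n)$-close to an $\mathcal F_n$-free graph, provided one exists. A GSF-local property is *propagating* if none of its defining sequences is non-propagating.

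A property has a constant-query one-sided proximity-oblivious tester (POT) if and only if it is GSF-local and not propagating [GR11, Theorem 5.5].

### 1.2 Previous results

Adler, Köhler and Peng [AKP21] proved that some GSF-local property is not testable, and hence is propagating. Their journal paper [AKP24] obtains this for subcubic graphs. It also shows that all GSF-local properties of graphs of maximum degree 2 are non-propagating. These papers give no explicit growth rate for the query complexity.

Goldreich [G24] studied the property of Adler, Köhler and Peng quantitatively. In the standard model above, he proved an $\Omega(\log\log n)$ lower bound and an $O(\log n)$ upper bound. He proved a logarithmic lower bound for testers that know $n$ only approximately. To my knowledge, these are the best previous lower bounds for any GSF-local property.

Linear lower bounds are known for properties such as 3-colourability [BOT02], but these are not GSF-local. They are also known for locally constrained *strings* [BHR05]. There the constraint graph is fixed in advance, whereas here it is part of the unlabelled input and may itself be edited.

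### 1.3 New results

Throughout, $\varepsilon_0>0$ is a constant depending only on $d$.

**Theorem 1 (linear lower bound).** There is a finite set $\mathcal F$ of connected marked graphs such that the property $\mathcal P$ of being $\mathcal F$-free contains only subcubic graphs and satisfies
$$Q_{\mathcal P}(n,\varepsilon_0)=\Omega(n)\qquad\text{for all sufficiently large }n.$$

The bound is optimal, since $dn$ queries reveal the graph. The degree is optimal by [AKP24].

Every first-order property with quantifier prefix $\exists^*\forall^*$ is testable, while some property with prefix $\forall^*\exists^*$ is not [AKP24]. The gap is as large as possible.

**Corollary.** Some $\forall^*\exists^*$ sentence defines a property of subcubic graphs that requires $\Omega(n)$ queries.

All intermediate growth rates also occur.

**Theorem 2 (hierarchy).** Let $q$ be a nondecreasing unbounded function with $1\le q(n)\le n$. There is a GSF-local property $\mathcal P_q$ of subcubic graphs, whose members have sizes $n_1<n_2<\cdots$ with $n_{k+1}=O(n_k)$, such that:

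1. for every $\varepsilon\in(0,1)$ and all sufficiently large $n$, $Q_{\mathcal P_q}(n,\varepsilon)=O(q(n)/\varepsilon)$;
2. for all sufficiently large $k$, $Q_{\mathcal P_q}(n_k,\varepsilon_0)=\Omega(q(n_k))$.

In [AKP21], propagation is deduced from non-testability. The two phenomena are in fact different.

**Theorem 3.** There is a finite set $\mathcal F'$ of marked graphs such that $\mathcal F'$-freeness is a testable property of subcubic graphs, but is propagating and therefore has no constant-query POT.

### 1.4 Method and credit

Our property says that the graph stores two codewords with disjoint supports. If the supports meet in even one position, a repair must change a codeword, which is expensive. A tester therefore solves set disjointness. The main work is to enforce the code's constraint graph by local rules, with linear size, and to exclude cheap repairs that rearrange this graph.

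Several ingredients come from earlier work.

- Placing iterated zig-zag products [RVW02] on the levels of a tree is the idea of Adler, Köhler and Peng.
- Deriving robust rigidity from expansion on *pairs* of vertices is due to Goldreich and Wigderson [GW22]. We prove the required expansion for a locally enforceable recursion.
- The codes are expander codes [SS96].
- The communication method is from [BBM12], and its combination with codes is from [G13].
- Repeating a hard instance to obtain a hierarchy follows [GKNR12].

Apart from the characterisation of POTs above, the proofs use three published results.

**Fact A** [AR94]. For every $\delta>0$ there is $K$ such that every nontrivial finite group $\Gamma$ has a symmetric multiset of at most $K\log|\Gamma|$ elements whose Cayley graph has all nontrivial normalised eigenvalues at most $\delta$ in absolute value.

**Fact B** [KS92, R92]. Deciding whether two subsets of an $N$-element set are disjoint requires $\Omega(N)$ bits of public-coin communication with error $1/3$.

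**Fact C** [NS13]. Every hyperfinite property of bounded-degree graphs is testable. Here *hyperfinite* means that for every $\delta>0$ there is $K$ such that each $n$-vertex member can be split into components of size at most $K$ by deleting at most $\delta n$ edges.

## 2. Expanders and codes

Let $(\psi_i)_{i\in J}$ be a list of permutations of a finite set $X$. The operator $(Mf)(x)=\mathbb E_i f(\psi_i x)$ preserves both the constants and the mean-zero functions. Write $\lambda(X)$ for its $\ell_2$ norm on mean-zero functions, with $\lambda(X)=0$ if $|X|=1$. We do not assume that $M$ is symmetric.

An *arc* is a pair $(x,i)$, directed from $x$ to $\psi_i x$. Splitting indicator functions into constant and mean-zero parts gives
$$\#\{\text{arcs from }S\text{ to }T\}\le |J|\left(\frac{|S||T|}{|X|}+\lambda(X)\sqrt{|S||T|}\right).\tag{1}$$
Call $X$ *expanding* if $\lambda(X)\le1/200$. Taking $S=T$ in (1) shows:
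$$\text{if $X$ is expanding and $|S|\le|X|/2$, then at least $|J||S|/3$ arcs leave $S$.}\tag{2}$$

### 2.1 Constants

Put $\mu=10^{-3}$. For an integer $c$, put
$$\Sigma=[c]^2,\qquad A=\Sigma^2,\qquad D=|\Sigma|=c^2,\qquad B=|A|=c^4.$$
Let $A^{(2)}$ be the set of ordered pairs of distinct elements of $A$.

**Lemma 4.** For some $c\ge10$ there exist:

1. permutations $\sigma_1,\dots,\sigma_c$ of $A$ whose actions on $A$ and on $A^{(2)}$ both have $\lambda\le\mu$;
2. a linear code $C_{\rm in}\subseteq\mathbb F_2^\Sigma$ of codimension at most $D/8$ and minimum distance at least $D/100$.

*Proof.* Let $c$ be a large power of 2, and identify $A$ with $\mathbb F_B$. The affine group of this field has order less than $c^8$ and is transitive on both $A$ and $A^{(2)}$. Fact A gives a list of $t=O(\log c)$ elements with $\lambda\le\mu/2$ in the regular action. Pulling functions back to the group gives the same bound in every transitive action. Repeat the list $\lfloor c/t\rfloor$ times and pad it to length $c$ with identities. Then $\lambda\le\mu/2+t/c\le\mu$.

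There are at most $2^{0.09D}$ binary vectors of weight less than $D/100$. A random $\lfloor D/8\rfloor\times D$ binary matrix annihilates a given nonzero vector with probability $2^{-\lfloor D/8\rfloor}$. For large $D$, a union bound gives a matrix whose kernel is the required code. ∎

Fix these objects from now on.

### 2.2 The recursion and its rigidity

A *$\Sigma$-set* is a finite set $X$ with a permutation $x\mapsto x\cdot s$ for each $s\in\Sigma$. For $w=(s,s')\in A$, write $x\cdot w=(x\cdot s)\cdot s'$. Define a $\Sigma$-set $Z(X)$ on $X\times A$ by
$$(x,a)\cdot(p,p')=(x\cdot w,\ \sigma_{p'}(w)),\qquad w=\sigma_p(a).\tag{3}$$
Let $X_0$ be a point and let $X_j=Z(X_{j-1})$. The elements of $X_j$ are the words in $A^j$.

We use the usual zig-zag estimate in the following form.

**Lemma 5.** Let $\varphi_1,\dots,\varphi_c$ be permutations of $W$ with $\lambda\le\mu$, and let $(\psi_w)_{w\in W}$ be permutations of $Y$ with $\lambda\le\theta$. Then the $c^2$ permutations
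$$(y,a)\mapsto(\psi_w y,\ \varphi_{p'}w),\qquad w=\varphi_p a,$$
of $Y\times W$ have $\lambda\le\theta+2\mu$.

*Proof.* Their averaging operator is $H\Pi H$, where $Hf(y,a)=\mathbb E_p f(y,\varphi_pa)$ and $\Pi f(y,w)=f(\psi_wy,w)$. Let $E$ average over the second coordinate. All three operators $H,\Pi,E$ are contractions, and $\|H-E\|\le\mu$. Hence $\|H\Pi H-E\Pi E\|\le2\mu$. On mean-zero functions, $E\Pi E$ has norm at most $\theta$. ∎

In particular, $\lambda(Z(X))\le\lambda(X)^2+2\mu$. Thus $Z$ preserves the property of being expanding, and every $X_j$ is expanding.

Let $\Sigma$ act on $X_j\times X_l$ by $(x,y)\cdot s=(x\cdot s,y\cdot s)$. A subset of this product is a *matching* if both projections are injective on it.

**Lemma 6 (rigidity).** Let $R\subseteq X_j\times X_l$ be a matching that contains no pair of equal words. Then at least $D|R|/3$ arcs leave $R$.

*Proof.* Suppose first that $j\ne l$. The projection of $R$ to the larger factor has density at most $1/B$. By (2), at least $D|R|/3$ arcs leave this projection, and they lift to distinct arcs leaving $R$.

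Now let $j=l$. For $1\le i\le j$, let $O_{i,j}$ be the set of pairs of words of length $j$ whose last differing position is $i$. We claim that $O_{i,j}$ is invariant and expanding.

We have $O_{i,i}=(X_{i-1}\times X_{i-1})\times A^{(2)}$. The action on this set has the form in Lemma 5, with $W=A^{(2)}$ and
$$\psi_{(w,w')}(x,x')=(x\cdot w,\ x'\cdot w').$$
Let $M$ be the averaging operator of $X_{i-1}$. Averaging over *all* $B^2$ pairs $(w,w')$ gives $M^2\otimes M^2$, whose norm on mean-zero functions is at most $200^{-2}$. Removing the $B$ terms with $w=w'$ shows that we may take
$$\theta=\frac{B^2\,200^{-2}+B}{B^2-B}<10^{-3}.$$
By Lemma 5, $O_{i,i}$ is expanding. For $j>i$, the map $((x,a),(x',a))\mapsto((x,x'),a)$ identifies $O_{i,j}$, together with its action, with $Z(O_{i,j-1})$. The claim follows by induction.

Finally, $|O_{i,j}|=(B-1)B^{i+j-1}\ge2B^j\ge2|R|$. Apply (2) to each $R\cap O_{i,j}$ and sum over $i$. ∎

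### 2.3 The codes

We regard a vector $\alpha\in\mathbb F_2^{X_j\times\Sigma}$ both as a labelling of the arcs and as a map $x\mapsto\alpha(x)\in\mathbb F_2^\Sigma$. Let $C_j$ be the space of all $\alpha$ such that, for every $x\in X_j$,
$$(\alpha(x,s))_{s\in\Sigma}\in C_{\rm in}\qquad\text{and}\qquad(\alpha(x\cdot s^{-1},s))_{s\in\Sigma}\in C_{\rm in}.\tag{4}$$
Put $\gamma=1/20000$.

**Lemma 7.**

1. If $\alpha,\alpha'\in C_j$ are distinct, then $\alpha(x)\ne\alpha'(x)$ for at least $\gamma B^j$ elements $x$.
2. There are a set $I\subseteq X_j\times\Sigma$ with $|I|\ge DB^j/2$ and codewords $\alpha_\xi,\beta_\eta\in C_j$, indexed by subsets $\xi,\eta\subseteq I$, such that
$$\operatorname{supp}\alpha_\xi\cap\operatorname{supp}\beta_\eta=\xi\cap\eta.$$

*Proof.* For part 1, let $\alpha-\alpha'$ be supported on $w$ arcs, with set of tails $S$ and set of heads $T$. By (4) and (1),
$$\frac D{100}\sqrt{|S||T|}\le w\le D\left(\frac{|S||T|}{B^j}+\frac{\sqrt{|S||T|}}{200}\right).$$
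Thus $\sqrt{|S||T|}\ge B^j/200$, and so $|S|\ge w/D\ge\gamma B^j$.

For part 2, note that $C_j$ has a parity-check matrix with $DB^j$ columns and at most $DB^j/4$ rows. Let $I_1$ index a maximal independent set of columns. Let $I_2$ index a maximal independent set among the remaining columns, and let $I$ index the rest. Then $|I|\ge DB^j/2$.

Every column in $I$ lies in the span of $I_1$ and also in the span of $I_2$. Hence the indicator of $\xi\subseteq I$ extends to a codeword $\alpha_\xi$ supported in $I\cup I_1$. Likewise, the indicator of $\eta\subseteq I$ extends to a codeword $\beta_\eta$ supported in $I\cup I_2$. Since $I_1\cap I_2=\emptyset$, the supports meet exactly in $\xi\cap\eta$. ∎

## 3. Local axioms

Identify $A$ with $\{0,\dots,B-1\}$. A *structure* is a finite set $U$ with $m=B+1+D$ partial injections:

- *child maps* $u\mapsto ua$, for $a\in A$;
- a *successor map* $u\mapsto u^+$;
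- *moves* $u\mapsto u\cdot s$, for $s\in\Sigma$.

Each element also has a label. It consists of a *mode* (idle or active), a *flag* bit, and two vectors $\alpha(u),\beta(u)\in\mathbb F_2^\Sigma$. Idle elements and flags are needed only for Theorem 2.

A structure is *valid* if it satisfies the following axioms. An equation includes the assertion that both sides are defined.

**(A1)** The successor map is a permutation. Each element has either all $B$ children or none; in the latter case it is a *leaf*. Each element equals $ua$ for at most one pair $(u,a)$. If such a pair exists, $u$ is its *parent*; otherwise it is a *root*.

**(A2)** Every root is its own successor. An element $u$ is a leaf if and only if $u^+$ is. For every non-leaf $u$,
$$(ua)^+=u(a+1)\quad(a<B-1),\qquad (u(B-1))^+=(u^+)0.$$

**(A3)** The elements $u$ and $u^+$ have the same mode. Leaves and children of active elements are active. An element is flagged if and only if it is idle and is either a root or the 0-child of a flagged element.

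**(A4)** Every move is a permutation. An element without an active parent is fixed by all moves. For every active non-leaf $u$, every $a\in A$ and every $(p,p')\in\Sigma$,
$$(ua)\cdot(p,p')=(u\cdot w)\,\sigma_{p'}(w),\qquad w=\sigma_p(a).$$

**(A5)** At non-leaves, $\alpha=\beta=0$. At each leaf, both $\alpha$ and $\beta$ satisfy (4).

**(A6)** $\alpha(u,s)\beta(u,s)=0$ for all $u$ and $s$.

For $h,j\ge0$, define $T(h,j)$ as follows. Its elements are the words over $A$ of length at most $h+j$. The child maps append a letter. On words of length $i$, the successor map adds 1 modulo $B^i$, with the last digit least significant. Words of length less than $h$ are idle and are fixed by all moves. The flagged words are $0^i$ for $0\le i<h$.

For each $z\in A^h$, the words $zx$ with $|x|\le j$ are active and form a *block*. In this block,
$$(zx)\cdot s=z(x\cdot s),$$
where $x\cdot s$ is computed in $X_{|x|}$. We call $x$ the *address* of $zx$. Addresses identify the leaves of each block with $X_j$.

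**Lemma 8.** The valid structures are exactly the disjoint unions of structures $T(h,j)$, labelled as follows: $\alpha$ and $\beta$ vanish off the leaves, and on the leaves of each block they are codewords of $C_j$ with disjoint supports.

*Proof.* These structures satisfy the axioms by construction.

Conversely, take a valid structure and a non-leaf $u$ on a successor cycle of length $\ell$. By (A1) and (A2), every element of this cycle is a non-leaf, and their children form a single successor cycle of length $B\ell$. Passing to a parent therefore decreases the cycle length. So every element descends from a root, and this root is unique because parents are unique.

A root forms a cycle of length 1. By induction, its descendants at depth $i$, if there are any, form one cycle of length $B^i$ on which the successor map adds 1. Either all of them are leaves or none is. The descendants of the root thus form a complete tree of some depth $k$.

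By (A3), the idle elements of this tree form its first $h$ levels for some $h\le k$, and the flags are as stated. By induction on the level, (A4) forces the moves to be those of $T(h,k-h)$. In particular, no map joins different trees. Axioms (A5) and (A6) give the assertion about the labels. ∎

## 4. Encoding by subcubic graphs

Apart from the flag, a label has $2D+1$ bits. The *gadget* of an element is built as follows.

Start with a cycle $v_0,\dots,v_{L-1}$, where $L=2m+2(2D+1)+4$. Attach a new pendant vertex to every $v_i$ with $i\notin\{0,2,5\}$. In a fixed order, give these $L-3$ pendant vertices the following names:

- *ports* $\mathrm{out}_f$ and $\mathrm{in}_f$, for each of the $m$ maps $f$;
- $y_{b,0}$ and $y_{b,1}$, for each of the $2D+1$ label bits $b$;
- $y_*$.

For each label bit $b$, add a vertex $z_b$ and join it to $y_{b,0}$ or $y_{b,1}$, according to the value of the bit. If the element is *not* flagged, attach one more vertex to $y_*$. For a constant $g$, unflagged gadgets have $g$ vertices and flagged gadgets have $g-1$.

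A gadget has a unique cycle. The three vertices of degree 2 on this cycle cut it into paths of distinct lengths $2$, $3$ and $L-5$. Consequently the gadget, as an unlabelled graph, determines the names of all its vertices and the label of its element.

The graph $\langle S\rangle$ of a structure $S$ consists of one gadget per element, together with an edge from $\mathrm{out}_f$ of $u$ to $\mathrm{in}_f$ of $v$ whenever $f(u)=v$. It is simple and subcubic.

In any graph, call an edge a *link* if both its ends have degree 2. In $\langle S\rangle$, the links are exactly the edges added between ports. Indeed, every gadget edge has an end of degree 1 or 3.

We can therefore decode an arbitrary graph $G$ into a structure $S(G)$. Its elements are those components of $G$ minus its links that are gadgets. We set $f(u)=v$ if a link joins $\mathrm{out}_f$ of $u$ to $\mathrm{in}_f$ of $v$. A gadget vertex meets at most one link, so these maps are partial injections. Also $S(\langle S\rangle)=S$.

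Finding the gadget containing a vertex, or finding that there is none, requires only a ball of constant radius. The same holds for evaluating a map or its inverse.

Define two properties, both closed under isomorphism:

- $\mathcal P$ consists of the graphs $\langle S\rangle$ with $S$ valid, together with any number of added isolated vertices.
- $\mathcal P^*\subseteq\mathcal P$ consists of the graphs $\langle S\rangle$ with $S$ valid and having at most one root.

**Lemma 9.** There are finite sets $\mathcal F$ and $\mathcal F^*$ of marked graphs such that $\mathcal P$ is $\mathcal F$-freeness and $\mathcal P^*$ is $\mathcal F^*$-freeness. All members of $\mathcal F$ are connected.

*Proof.* A subcubic graph $G$ belongs to $\mathcal P$ exactly when:

1. every non-isolated vertex belongs to an element of $S(G)$;
2. every link joins a port $\mathrm{out}_f$ to a port $\mathrm{in}_f$, for the same $f$;
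3. the axioms hold at every element of $S(G)$.

Each axiom involves boundedly many applications of the maps and their inverses. In particular, a partial injection of a finite set is a permutation exactly when it is everywhere defined. Hence there is a constant $r$ such that these conditions amount to excluding certain isomorphism types of rooted subcubic $r$-balls. Take $r$ large enough also to recognise the vertex $v_0$ of a root gadget.

In each excluded ball, mark the vertices at distance less than $r$ from the centre as full, and the others as semifull. An embedding of this marked graph is precisely an isomorphism onto the $r$-ball around the image of the centre. Let $\mathcal F$ consist of these finitely many marked balls, together with $K_{1,4}$ with all vertices partial.

To obtain $\mathcal F^*$, add a single full vertex, which excludes isolated vertices. Also add every graph induced, in a member of $\mathcal P$, by the union of the $r$-balls around the vertices $v_0$ of two distinct root gadgets. Mark the vertices at distance less than $r$ from either centre as full, and the others as semifull. There are finitely many such marked graphs. An embedding preserves the $r$-balls of both centres, so one of them embeds in a member of $\mathcal P$ exactly when that member has at least two roots. ∎

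**Lemma 10.** Let $G$ and $G'$ be graphs on the same vertex set that encode structures $S$ and $S'$, possibly with added isolated vertices. Suppose that they differ in $t$ edges. Then there are a set $U_0$, containing all but at most $2(2m+1)t$ elements of $S$, and an injection $\pi:U_0\to S'$ such that:

1. $\pi$ preserves labels and sends leaves to leaves;
2. $\pi(f(u))=f(\pi(u))$ whenever $f$ is one of the $m$ maps and $u,f(u)\in U_0$.

*Proof.* Call an element of $S$ *touched* if its gadget contains an end of a changed edge. At most $2t$ elements are touched. Let $U_0$ consist of the elements that are neither touched nor an image or preimage of a touched element under one of the maps. This excludes at most $2(2m+1)t$ elements.

Let $u\in U_0$. The edges meeting its gadget are the same in both graphs, and so are the degrees of their ends. Hence the same edges among them are links. The gadget is therefore also a component of $G'$ minus its links, so it is the gadget of an element $\pi(u)$ of $S'$. Its vertex names, label and incident links are unchanged. Both assertions follow. ∎

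## 5. One violation forces linear distance

For $\alpha,\beta\in C_j$, let $T(h,j;\alpha,\beta)$ be $T(h,j)$ with the same pair $(\alpha,\beta)$ on the leaves of every block, and zero vectors elsewhere. It satisfies (A1)–(A5). Put
$$\kappa=\frac{\gamma}{8(2m+1)}.$$

**Proposition 11.** Suppose that the supports of $\alpha$ and $\beta$ intersect. Let $G$ be $\langle T(h,j;\alpha,\beta)\rangle$ with any number of added isolated vertices. Then every $G'\in\mathcal P$ on the same vertex set differs from $G$ in at least $\kappa B^{h+j}$ edges.

*Proof.* Suppose that they differ in $t<\kappa B^{h+j}$ edges. Let $S'$ be the valid structure encoded by $G'$, and take $U_0$ and $\pi$ from Lemma 10.

Choose a block of $T(h,j)$ with the fewest leaves outside $U_0$. Identify its leaves with $X_j$, and let $Y\subseteq X_j$ be those in $U_0$. There are $B^h$ blocks, so
$$e:=|X_j\setminus Y|\le\frac{2(2m+1)t}{B^h}<\frac{\gamma B^j}{4}.\tag{5}$$
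Exactly $De$ arcs of $X_j$ end outside $Y$.

For $x\in Y$, the element $\pi(x)$ is a leaf of some block of $S'$. Call $x$ *aligned* if the address of $\pi(x)$ is the word $x$. For each block $K$ of $S'$, define
$$Y_K=\{x\in Y:\ \pi(x)\in K,\ x\text{ is aligned}\},$$
$$R_K=\{(x,\text{address of }\pi(x)):\ x\in Y,\ \pi(x)\in K,\ x\text{ is not aligned}\}.$$

If $x,x\cdot s\in Y$, then $\pi(x\cdot s)=\pi(x)\cdot s$. Moves preserve blocks and act as permutations on the addresses of each length. Thus $x$ and $x\cdot s$ are mapped to the same block, and one is aligned exactly when the other is. It follows that every arc leaving $Y_K$ ends outside $Y$. Likewise, every arc leaving $R_K$ projects to an arc of $X_j$ that ends outside $Y$.

Each $R_K$ is a matching with no pair of equal words. By Lemma 6, at least $D|R_K|/3$ arcs leave it. By (2), at least $D|Y_K|/3$ arcs leave $Y_K$ whenever $|Y_K|\le B^j/2$. The sets $Y_K$ and the first projections of the sets $R_K$ partition $Y$, so all the resulting arcs of $X_j$ are distinct. Therefore
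$$\sum_K|R_K|+\sum_{K:\,|Y_K|\le B^j/2}|Y_K|\le3e.$$

Since $|Y|=B^j-e>3e$, some block $K$ has $|Y_K|>B^j/2$. There is only one such block, and hence
$$|Y_K|\ge B^j-4e>(1-\gamma)B^j.$$
The leaves of $K$ have addresses of length $j$. By Lemma 8, they carry codewords $\alpha',\beta'\in C_j$ with disjoint supports. Since $\pi$ preserves labels, these codewords agree with $\alpha,\beta$ on $Y_K$. Lemma 7(1) gives $\alpha'=\alpha$ and $\beta'=\beta$, a contradiction. ∎

## 6. The linear lower bound

Put $N_k=g(1+B+\dots+B^k)$. Whatever the vectors $\alpha,\beta$ are, the encoding of $T(h,j)$ has
$$n(h,j)=N_{h+j}-h$$
vertices, and
$$gB^{h+j}\le n(h,j)\le2gB^{h+j}.\tag{6}$$
Set $\varepsilon_0=\kappa/(4gBd)$.

**Proposition 12.** For all sufficiently large $j$ and all $h\ge0$:

1. $Q_{\mathcal P}(n,\varepsilon_0)=\Omega(B^j)$ whenever $n(h,j)\le n\le2gB^{h+j+1}$;
2. $Q_{\mathcal P^*}(n(h,j),\varepsilon_0)=\Omega(B^j)$.

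*Proof.* Take $I$ from Lemma 7. Alice holds $\xi\subseteq I$ and Bob holds $\eta\subseteq I$. Let $G_{\xi,\eta}$ be $\langle T(h,j;\alpha_\xi,\beta_\eta)\rangle$, padded with isolated vertices to size $n$. Number its vertices independently of $\xi$ and $\eta$, and list neighbours in increasing order.

If $\xi\cap\eta=\emptyset$, then $G_{\xi,\eta}\in\mathcal P$. If there is no padding, it also lies in $\mathcal P^*$. If $\xi\cap\eta\ne\emptyset$, Proposition 11 shows that at least $\kappa B^{h+j}>\varepsilon_0dn$ edge changes are needed to reach $\mathcal P$. The graph is then $\varepsilon_0$-far from both properties.

Only the neighbour lists of vertices named $z_b$, $y_{b,0}$ or $y_{b,1}$ can depend on the inputs. Each such list depends on at most one bit of $\alpha_\xi$ or $\beta_\eta$, and one of the players knows that bit. Using public coins, the players can thus simulate a tester with at most one bit of communication per query.

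The simulation decides disjointness with error at most $1/3$. By Fact B, the tester makes $\Omega(|I|)=\Omega(B^j)$ queries. ∎

**Proof of Theorem 1.** Take $\mathcal F$ from Lemma 9. Given a large $n$, let $j$ be maximal with $n(0,j)\le n$. By (6), $n<n(0,j+1)\le2gB^{j+1}$. Proposition 12 with $h=0$ gives $Q_{\mathcal P}(n,\varepsilon_0)=\Omega(B^j)=\Omega(n)$. ∎

**Proof of the Corollary.** A tuple fails to be an embedding of a given marked graph if it violates a quantifier-free condition, or if some full vertex has a neighbour outside the tuple. Excluding one marked graph is therefore expressed by a $\forall^*\exists$ sentence. A finite conjunction of such sentences is equivalent to a $\forall^*\exists^*$ sentence. Apply this to $\mathcal F$. ∎

## 7. The hierarchy

The map $(h,j)\mapsto n(h,j)$ is injective. Indeed, its values with $h+j=k$ are $N_k-k,\dots,N_k$, and $N_k-k>N_{k-1}$. Thus the members of $\mathcal P^*$ with $n(h,j)$ vertices are exactly the encodings of valid labellings of $T(h,j)$. We show that Proposition 12(2) is tight.

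**Proposition 13.** For every $\varepsilon\in(0,1)$ there is $j_0$ such that, for all $j\ge j_0$ and $h\ge0$,
$$Q_{\mathcal P^*}(n(h,j),\varepsilon)=O(B^j/\varepsilon).$$

*Proof.* Put $n=n(h,j)$. In the encoding of $T(h,j)$, at most $gB^h\le B^{-j}n$ vertices lie outside the blocks. At most $2j+3$ links leave any block: one to its parent, and two successor links per level. All blocks induce isomorphic substructures, apart from the vectors $\alpha,\beta$.

Let $G$ be the input graph. A *patch* is a set $K$ of elements of $S(G)$ with the following two properties:

- The substructure induced on $K$ is isomorphic to the substructure induced on a block $K_0$ of some valid labelling of $T(h,j)$.
- Under this isomorphism, a gadget vertex of $K$ meets a link of $G$ exactly when the corresponding vertex meets a link in the encoding of $T(h,j)$.

Deleting at most $2j+3$ links of $G$ turns the gadgets of a patch into a component isomorphic to $\langle K_0\rangle$.

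A patch is determined by any one of its elements. Follow 0-children to a leaf, which takes at most $j$ steps; then take $j$ parents; then collect $j$ generations of descendants. Consequently distinct patches are disjoint. By running this procedure and inspecting the gadgets found, we can decide with $O(B^j)$ queries whether a given vertex lies in a patch.

The tester samples $\lceil8/\varepsilon\rceil$ vertices and accepts if all of them lie in patches. If $G\in\mathcal P^*$, it rejects with probability at most $\lceil8/\varepsilon\rceil B^{-j}$, which is at most $1/3$ for large $j$.

For soundness, suppose that at most $\varepsilon n/4$ vertices lie outside patches. Select $B^h$ patches, or all patches if there are fewer. For large $j$, the selected patches cover all but
$$\max(\varepsilon n/4,\ B^{-j}n)=\varepsilon n/4$$
vertices at most. Copy their labels to distinct blocks of $T(h,j)$, and give the remaining blocks zero vectors. This labelling is valid by Lemma 8.

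Place its encoding $G'$ on $V(G)$ so that these blocks coincide with the selected patches. Then $G$ and $G'$ differ only in edges at uncovered vertices and in the boundary links of the selected patches. The number of such edges is at most
$$(d+3)\frac{\varepsilon n}{4}+2(2j+3)B^h\le\frac{\varepsilon dn}{2}+2(2j+3)B^{-j}n\le\varepsilon dn$$
for large $j$.

An $\varepsilon$-far graph therefore has more than $\varepsilon n/4$ vertices outside patches. It is rejected with probability at least $1-e^{-2}>2/3$. ∎

**Proof of Theorem 2.** For each $k\ge1$, let $j_k$ be the largest $j\in\{0,\dots,k\}$ such that
$$B^j\le q(N_k-k+j).$$
The value $j=0$ qualifies. Put $n_k=N_k-k+j_k=n(k-j_k,j_k)$.

If $j_k<k$, then $q(n_k)\le q(n_k+1)<B^{j_k+1}$. If $j_k=k$, then $q(n_k)\le n_k\le2gB^{j_k}$. In both cases $B^{j_k}=\Theta(q(n_k))$, and so $j_k\to\infty$. By (6), $n_{k+1}\le2Bn_k$.

Let $\mathcal P_q$ consist of the members of $\mathcal P^*$ whose size is one of the $n_k$. This property is GSF-local: forbid $\mathcal F^*$ at these sizes, and forbid a single partial vertex at all other sizes. At the sizes $n_k$, Propositions 12 and 13 give the two bounds. At all other sizes, the tester rejects without making a query. ∎

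## 8. A testable property that is propagating

**Proof of Theorem 3.** Consider structures that satisfy (A1) and (A2), have at most one root, have no moves or flags, and have $\alpha=\beta=0$. Interpret the mode bit as a colour, subject to these local rules:

- the root is blue;
- its 0-child is red and its other children are blue;
- every other element has the colour of its parent.

Let $\mathcal R$ be the set of encodings of these structures. The proof of Lemma 9 shows that $\mathcal R$ is $\mathcal F'$-freeness for a finite set $\mathcal F'$. The tree argument in Lemma 8 uses only (A1) and (A2). So the nonempty members of $\mathcal R$ are, up to isomorphism, one graph $G_k$ on $N_k$ vertices for each depth $k\ge0$.

*Testability.* Fix $i$. For $k\ge i$, delete all links of $G_k$ except those inside a subtree rooted at depth $k-i$. This deletes $O((i+1)B^{-i}N_k)$ edges and leaves components of size at most $N_i$. For $k<i$, no deletion is needed. Thus $\mathcal R$ is hyperfinite, and it is testable by Fact C.

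*Propagation.* For $k\ge1$, let $H_k$ encode the same tree as $G_k$, but with every element blue. Apply Lemma 10 to $G_k$ and any copy of $H_k$ on the same vertex set. No red element can belong to $U_0$, and there are at least $B^{k-1}$ red elements. Hence $H_k$ is $\varepsilon_1$-far from $\mathcal R$, for a constant $\varepsilon_1>0$.

Let $(\mathcal F_n)$ be any sequence defining $\mathcal R$, with marked graphs of at most $r$ vertices. Put $n=N_k$. We construct a cover of $\mathcal F_n$ in $H_k$ of size $O(k)$, where constants may now depend on $r$.

Call a rooted $r$-ball type *frequent* if it occurs at more than $r3^{2r+2}$ vertices of $G_k$. Only $O(1)$ vertices of $G_k$ have infrequent types. Let $W$ be the set of vertices of $H_k$ whose types are infrequent.

Each of the $B$ subtrees below the root of $H_k$ is isomorphic to the blue subtree rooted at child 1 in $G_k$. Each of these subtrees is attached to the rest of its graph by $O(k)$ links. So all but $O(k)$ of its vertices have the same $r$-ball as the corresponding vertex of $G_k$. It follows that $|W|=O(k)$.

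Suppose that some $F\in\mathcal F_n$ embeds in $H_k$ avoiding $W$. Choose one vertex in each component of $F$. The $r$-ball around its image has a frequent type. This ball contains the image of the component and all neighbours of that image.

A ball of radius $2r+1$ in a subcubic graph has at most $3^{2r+2}$ vertices. We can therefore greedily choose copies of these at most $r$ balls in $G_k$, with centres at pairwise distance greater than $2r+1$. Transfer the embedding of each component to its chosen ball. The resulting images are disjoint and have no edges between them, so all full, semifull and partial conditions still hold. Thus $F$ embeds in $G_k$, contradicting $G_k\in\mathcal R$.

Hence $W$ covers $\mathcal F_n$ in $H_k$. We have $|W|/n\to0$, while $H_k$ remains $\varepsilon_1$-far from $\mathcal R$. So no sequence defining $\mathcal R$ is non-propagating. By [GR11, Theorem 5.5], $\mathcal R$ has no constant-query POT. ∎
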